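\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{StA}[ThA]{Statement}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMOo}{BMO_{\rm o}(\R)}
\newcommand{\no}[1]{\|#1\|_{\rm o}}
\newcommand{\nl}{\nabla_\lambda}
\allowdisplaybreaks

\begin{document}

\title[An energy proof for Bessel Poisson integrals of BMO functions]
{An energy proof of the Carleson characterization of Bessel Poisson integrals of BMO functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B35, 42B37, 35J15}
\keywords{Weinstein equation, Bessel Poisson integral, BMO, Carleson measure, energy identity.}

\begin{abstract}
Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa stated that, for $\lambda>1$, a regular solution of $\partial_t^2u+\partial_x^2u-\lambda(\lambda-1)x^{-2}u=0$ in the quadrant is the Bessel Poisson integral of an odd $BMO$ function exactly when its $\lambda$-gradient satisfies a Carleson condition. The statement needs a correction, since the solution $x^\lambda$ is a counterexample. We show that it holds, for every $\lambda>0$, once a multiple of $x^\lambda$ is allowed. The proof is short and elementary. Both implications, and the uniqueness theorem behind the representation, come from one integration by parts.
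\end{abstract}

\maketitle

\section{Introduction}

A locally integrable function $f$ on $\R^n$ belongs to the John--Nirenberg space $BMO(\R^n)$ (\cite{JN}) when the averages of $|f-f_Q|$ over cubes $Q$ are bounded, $f_Q$ being the mean of $f$ on $Q$. A positive measure $\mu$ on $\R^{n+1}_+$ is a Carleson measure when $\mu(Q\times(0,\ell(Q)))\le C|Q|$ for all cubes $Q$, where $\ell(Q)$ is the side length. Fefferman and Stein linked the two notions through the Poisson integral $P_tf$.

\begin{ThA}[\cite{FS}]\label{thA}
Suppose that $(1+|x|)^{-n-1}f\in L^1(\R^n)$. The measure $t|\nabla P_tf(x)|^2dxdt$ is Carleson precisely when $f\in BMO(\R^n)$.
\end{ThA}

Fabes, Johnson and Neri showed that boundary values need not be assumed.

\begin{ThA}[\cite{FJN}]\label{thB}
If $u$ is harmonic in $\R^{n+1}_+$ and $t|\nabla u|^2dxdt$ is a Carleson measure, then $u=P_tf$ for some $f\in BMO(\R^n)$.
\end{ThA}

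Theorem \ref{thB} has been extended to Schr\"odinger operators (\cite{DYZ}, \cite{JL}), to elliptic systems (\cite{MMMM}) and to the Dunkl Laplacian (\cite{DL}). This paper concerns its version for the Bessel operator
$$
B_\lambda=\frac{d^2}{dx^2}-\frac{\lambda(\lambda-1)}{x^2}=x^{-\lambda}\frac{d}{dx}x^{2\lambda}\frac{d}{dx}x^{-\lambda},\qquad \lambda>0 .
$$
The corresponding Poisson integral, studied by Muckenhoupt and Stein (\cite[\S16]{MS}), is $P_t^\lambda f(x)=\int_0^\infty P_t^\lambda(x,y)f(y)dy$, with
\begin{equation}\label{kernel}
P_t^\lambda(x,y)=\frac{2\lambda t(xy)^\lambda}{\pi}\int_0^\pi\frac{(\sin\theta)^{2\lambda-1}}{(x^2+y^2+t^2-2xy\cos\theta)^{\lambda+1}}\,d\theta,\qquad x,y,t>0 .
\end{equation}

Throughout, $I$ is a bounded interval in $(0,\infty)$. For a function $f$ on $(0,\infty)$, let $\no f$ be the least $A\in[0,\infty]$ such that
\begin{equation}\label{bmo}
\int_I|f-f_I|^2dx\le A^2|I|\quad\text{for all }I,\qquad\int_0^b|f|^2dx\le A^2b\quad\text{for all }b>0 .
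\end{equation}
We write $f\in\BMOo$ when $\no f<\infty$. By the John--Nirenberg inequality, $\no f$ is comparable to the $BMO(\R)$ norm of the odd extension of $f$. See \cite{BCFR}, which treats the analogue of Theorem \ref{thA} for this space.

Put $\Omega=(0,\infty)^2$ and $\widehat I=I\times(0,|I|)$. A positive measure $\mu$ on $\Omega$ is Carleson when $\|\mu\|_{\mathcal C}=\sup_I\mu(\widehat I)/|I|$ is finite. A function $u\in C^2(\Omega)$ is $\lambda$-harmonic if $\partial_t^2u+B_{\lambda,x}u=0$. We call it a \emph{regular solution} if, in addition, $x^{-\lambda}u$ extends to a smooth function on $\R\times(0,\infty)$ that is even in $x$. Finally, set
$$
D_\lambda=x^\lambda\partial_xx^{-\lambda},\qquad \nl=(D_\lambda,\partial_t),\qquad d\mu_\lambda=t|\nl u(x,t)|^2dxdt .
$$
The main theorem of Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa, quoted again in \cite{ABCFR}, makes the following assertion.

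\begin{StA}[{\cite[Theorem 1]{BCaFR}}]\label{stC}
For $\lambda>1$, a regular solution $u$ equals $P_t^\lambda f$ for some $f\in\BMOo$ if and only if $\mu_\lambda$ is Carleson, and then $\no f^2$ is comparable to $\|\mu_\lambda\|_{\mathcal C}$.
\end{StA}

The ``if'' part is false as it stands. The function $u(x,t)=x^\lambda$ is a regular solution with $\nl u=0$, so $\mu_\lambda=0$. But $P_t^\lambda f(x)\to0$ as $t\to\infty$ for every $f\in\BMOo$ (see \eqref{decay} below), so $u$ is not such a Poisson integral. The same function contradicts \cite[Lemma 3.1]{BCaFR}, whose growth condition admits $f(x)=x^\lambda$. In Theorem \ref{thB} the issue does not arise, because the functions with zero gradient belong to $BMO(\R^n)$.

We prove that the multiples of $x^\lambda$ are all that is missing, and that the restriction $\lambda>1$ is unnecessary.

\begin{teo}\label{main}
Let $\lambda>0$ and let $u$ be a regular solution. Then $(i)$ and $(ii)$ below are equivalent.
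\begin{enumerate}
\item[$(i)$] $u(x,t)=P_t^\lambda f(x)+cx^\lambda$ in $\Omega$, for some $f\in\BMOo$ and some constant $c$.
\item[$(ii)$] $\mu_\lambda$ is a Carleson measure on $\Omega$.
\end{enumerate}
When they hold, $f$ and $c$ are unique, $c=\lim_{t\to\infty}u(1,t)$, and
$$
C^{-1}\no f^2\le\|\mu_\lambda\|_{\mathcal C}\le C\no f^2,
$$
where $C$ depends only on $\lambda$.
\end{teo}

Thus the ``only if'' part and the norm equivalence in Statement \ref{stC} hold as stated. The ``if'' part holds under the additional condition $\lim_{t\to\infty}u(1,t)=0$, which is necessary.

The argument in \cite{BCaFR} uses the main theorem of \cite{BCFR}, the Hankel transform, estimates for derivatives of the kernel, subharmonicity, hyperbolic mean value formulas, a representation theorem for positive solutions, and $H^1$--$BMO$ duality. We know of no later proof in this setting. The extensions of Theorem \ref{thB} in \cite{JL} and \cite{DL} also rely on pointwise estimates for solutions and on Hardy space theory.

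None of these tools is used here. We measure oscillation modulo multiples of $x^\lambda$ instead of constants. The identity $\operatorname{div}(u\nl u)=|\nl u|^2$ then shows that the oscillation of the boundary values on $I$ and the mass $\mu_\lambda(\widehat I)$ control each other, up to the oscillation of $u$ on a slightly larger box. This error is bounded by the size of the Poisson kernel in one direction, and by a Poincar\'e inequality in the other. The same identity gives uniqueness. The only facts we quote in the proof are three basic properties of the kernel \eqref{kernel}, listed in Section \ref{secP}.

The individual devices are known. Testing an elliptic equation against the solution times the distance to the boundary is a standard way to compare $L^2$ boundary values with a weighted Dirichlet integral; see \cite{Ch} and \cite{DPP}. Lemma \ref{poincare} is a simple weighted Poincar\'e inequality of the kind found in \cite{BS}. Lemma \ref{liouville} adapts the Liouville theorem of Berestycki, Caffarelli and Nirenberg (\cite{BCN}), in the form given in \cite[Proposition 2.1]{AC}. The substitution $v=x^{-\lambda}u$ and the invariance of $x^\lambda$ under $P_t^\lambda$ are already used in \cite{BCaFR}. Our contribution is to observe that these devices suffice for the whole theorem.

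The two implications are proved in Sections \ref{sec2} and \ref{sec3}. By separating real and imaginary parts we may assume that all functions are real. The letter $C$ stands for constants that depend only on $\lambda$. Double integrals are taken with respect to $dxdt$, and we write $u_\eps(x,t)=u(x,t+\eps)$ and $Q_R=(0,R)^2$.

\section{Proof of $(i)\Longrightarrow(ii)$ in Theorem \ref{main}}\label{sec2}

The three lemmas of this section will also serve for the converse.

\subsection{The energy identity}
Let $\mathcal R$ be the linear space of $\lambda$-harmonic functions $w$ such that $v=x^{-\lambda}w$ is smooth on $\overline\Omega$. It contains $x^\lambda$, and it contains $u_\eps$ whenever $u$ is a regular solution and $\eps>0$. For $w\in\mathcal R$ we have $\nl w=x^\lambda\nabla v$, and the equation reads $\operatorname{div}(x^{2\lambda}\nabla v)=0$. Hence the field $w\nl w=x^{2\lambda}v\nabla v$ has divergence $|\nl w|^2$. It is continuous on $\overline\Omega$ and vanishes on $\{x=0\}$. By the divergence theorem, for every $\Psi\in C_c^\infty(\R^2)$,
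\begin{equation}\label{green}
\iint_\Omega\Psi|\nl w|^2+\iint_\Omega w\,\nabla\Psi\cdot\nl w=-\int_0^\infty(\Psi\,w\,\partial_tw)(x,0)\,dx .
\end{equation}

Given $I=(a,b)$ of length $h$, put $I^*=(a-h,b+h)\cap(0,\infty)$, so that $2h\le|I^*|\le3h$. Fix a smooth function $\zeta_I$ supported in $(a-h,b+h)\times(-h,2h)$, with $0\le\zeta_I\le1$, $\zeta_I=1$ on $\widehat I$ and $|\nabla\zeta_I|\le C/h$. It vanishes on $\Omega\setminus\widehat{I^*}$.

\begin{lema}\label{energy}
For $w\in\mathcal R$ and every $I$,
\begin{align}
\iint_{\widehat I}t|\nl w|^2&\le\int_{I^*}w(x,0)^2dx+\frac C{|I|}\iint_{\widehat{I^*}}w^2,\label{E1}\\
\int_Iw(x,0)^2dx&\le3\iint_{\widehat{I^*}}t|\nl w|^2+\frac C{|I|}\iint_{\widehat{I^*}}w^2 .\label{E2}
\end{align}
\end{lema}

\begin{proof}
Let $\zeta=\zeta_I$, $X=\iint_\Omega t\zeta^2|\nl w|^2$ and $Y=\int_0^\infty(\zeta w)^2(x,0)dx$. Take $\Psi=t\zeta^2$ in \eqref{green}. The right-hand side is zero, and integration by parts in $t$ gives $\iint_\Omega\zeta^2w\,\partial_tw=-Y/2-\iint_\Omega\zeta(\partial_t\zeta)w^2$. Therefore
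$$
X-\frac Y2=\iint_\Omega\zeta(\partial_t\zeta)w^2-2\iint_\Omega t\zeta w\,\nabla\zeta\cdot\nl w ,
$$
and so
$$
\Big|X-\frac Y2\Big|\le\frac X2+\iint_\Omega\big(|\nabla\zeta|+2t|\nabla\zeta|^2\big)w^2\le\frac X2+\frac C{|I|}\iint_{\widehat{I^*}}w^2 .
$$
This contains both \eqref{E1} and \eqref{E2}.
\end{proof}

\subsection{Constants and multiples of $x^\lambda$}
Under the second condition in \eqref{bmo}, either family can be used to measure oscillation.

\begin{lema}\label{lines}
Let $I=(a,b)$ and suppose that $\int_0^bf^2dx\le A^2b$. Then
$$
\Big|\min_{\kappa\in\R}\|f-\kappa\|_{L^2(I)}-\min_{\kappa\in\R}\|f-\kappa x^\lambda\|_{L^2(I)}\Big|\le CA|I|^{1/2}.
$$
\end{lema}

\begin{proof}
Let $h=|I|$ and $\varphi(x)=(x/b)^\lambda$. Since $\varphi\ge2^{-\lambda}$ on the right half of $I$, both $1$ and $\varphi$ have norm at least $h^{1/2}/C$ in $L^2(I)$. The multiple $\kappa\cdot1$ or $\kappa\varphi$ closest to $f$ is an orthogonal projection of $f$. In either case, then,
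$$
|\kappa|\le Ch^{-1/2}\|f\|_{L^2(I)}\le CA(b/h)^{1/2}.
$$
On $I$ we have $|1-\varphi|\le Ch/b$. Exchanging $\kappa\cdot 1$ and $\kappa\varphi$ thus changes the distance to $f$ by at most $C|\kappa|h^{3/2}/b\le CAhb^{-1/2}\le CAh^{1/2}$.
\end{proof}

\subsection{The Poisson integral}\label{secP}
We use three facts from \cite[\S16]{MS}. For each $y>0$ the kernel $P_t^\lambda(x,y)$ is $\lambda$-harmonic in $(x,t)$. It reproduces $x^\lambda$:
\begin{equation}\label{K1}
\int_0^\infty P_t^\lambda(x,y)y^\lambda dy=x^\lambda .
\end{equation}
And, with $p_t(z)=t/(t^2+z^2)$, it satisfies
\begin{equation}\label{K2}
0\le P_t^\lambda(x,y)\le Cp_t(x-y)\min\Big\{1,\Big(\frac{xy}{t^2+(x-y)^2}\Big)^\lambda\Big\}.
\end{equation}
See \cite[p.~84]{MS} for \eqref{K1} and \cite[p.~86, (b)]{MS} for \eqref{K2}; the second bound in \eqref{K2} is also immediate from \eqref{kernel}.

\begin{lema}\label{poisson}
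Let $f\in\BMOo$. Then $P_t^\lambda f(x)$ is a regular solution, and
\begin{equation}\label{decay}
|P_t^\lambda f(x)|\le C\no f\,(x/t)^\lambda,\qquad 0<x\le t .
\end{equation}
For every $I$ we have $P_t^\lambda f\to f$ in $L^2(I)$ as $t\to0^+$, and
\begin{equation}\label{approx}
\|P_t^\lambda f-f\|_{L^2(I)}\le C\no f\,(|I|+t)^{1/2},\qquad t>0 .
\end{equation}
\end{lema}

\begin{proof}
Since $\int_0^b|f|\le\no f\,b$ for all $b$, we have $\int_0^\infty|f|\phi\le\no f\int_0^\infty\phi$ for every nonincreasing $\phi\ge0$. By \eqref{kernel}, $x^{-\lambda}P_t^\lambda(x,y)$ is smooth in $(x,t)\in\R\times(0,\infty)$ and even in $x$. Locally uniformly in $(x,t)$, it is $O((1+y)^{-\lambda-2})$, and so is each of its derivatives in these variables. We may therefore differentiate under the integral sign, and $P_t^\lambda f$ is a regular solution. For $x\le t$, \eqref{K2} gives $P_t^\lambda(x,y)\le Ctx^\lambda(t+y)^{-\lambda-2}$, whence \eqref{decay}.

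Next, observe that
$$
P_t^\lambda(x,y)\,|1-(y/x)^\lambda|\le Cp_t(x-y)\min\{1,|x-y|/x\}.
$$
This follows from the first bound in \eqref{K2} when $y\le2x$, and from the second when $y>2x$. Using \eqref{K1} and $\int_\R p_t(z)|z|^{1/2}dz=Ct^{1/2}$, we deduce that $|P_t^\lambda1(x)-1|\le C\min\{1,t/x\}^{1/2}$.

Extend $f$ to $\R$ as an odd function, and write
$$
P_t^\lambda f(x)-f(x)=\int_0^\infty P_t^\lambda(x,y)(f(y)-f(x))dy+f(x)(P_t^\lambda1(x)-1).
$$
Let $I=(a,b)$, $h=|I|$ and $\omega(z)=\|f(\cdot+z)-f\|_{L^2(I)}$. By \eqref{K2} and Minkowski's inequality,
\begin{equation}\label{mink}
\|P_t^\lambda f-f\|_{L^2(I)}\le C\int_\R\frac{\omega(tz)}{1+z^2}dz+C\Big(\int_If(x)^2\min\{1,t/x\}dx\Big)^{1/2}.
\end{equation}
It follows from \eqref{bmo} that $\int_J|f-f_J|^2\le2\no f^2|J|$ for every bounded interval $J\subset\R$. Choosing $J\supset I\cup(I+z)$ of length $h+|z|$, we get
$$
\omega(z)\le2\|f-f_J\|_{L^2(J)}\le C\no f\,(h+|z|)^{1/2}.
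$$
For $x\in I$ we have $b\le x+h$, so $\min\{1,t/x\}\le(t+h)/b$. These two bounds and \eqref{bmo} turn \eqref{mink} into \eqref{approx}. Since $\omega(z)\to0$ as $z\to0$, both terms in \eqref{mink} tend to zero with $t$, by dominated convergence.
\end{proof}

\subsection{The Carleson estimate}
Assume $(i)$ and fix $I$. By Lemma \ref{lines}, applied on $I^*$, there is $\kappa$ such that $\int_{I^*}|f-\kappa x^\lambda|^2dx\le C\no f^2|I|$. For $0<\eps<|I|$ let
$$
w(x,t)=P_{t+\eps}^\lambda f(x)-\kappa x^\lambda .
$$
Then $w\in\mathcal R$ and $\nl w=\nl u_\eps$. By \eqref{approx}, $\int_{I^*}w(x,t)^2dx\le C\no f^2|I|$ for $0\le t\le3|I|$. Now \eqref{E1} gives $\iint_{\widehat I}t|\nl u_\eps|^2\le C\no f^2|I|$. Letting $\eps\to0^+$ and using Fatou's lemma, we obtain
\begin{equation}\label{upper}
\|\mu_\lambda\|_{\mathcal C}\le C\no f^2 .
\end{equation}

Lemma \ref{poisson} also shows that $c=\lim_{t\to\infty}u(1,t)$, and that $u(\cdot,t)-cx^\lambda\to f$ in $L^2(I)$ as $t\to0^+$ for every $I$. So $u$ determines $c$ and $f$.

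\section{Proof of $(ii)\Longrightarrow(i)$ in Theorem \ref{main}}\label{sec3}

Let $u$ be a regular solution with $M^2:=\|\mu_\lambda\|_{\mathcal C}<\infty$. We find first $c$, then $f$, and finally identify $u$.

\subsection{The constant $c$}

\begin{lema}\label{poincare}
For every $I$ there is a constant $c_I$ such that
$$
\iint_{\widehat I}|u-c_Ix^\lambda|^2\le C|I|\,\mu_\lambda(\widehat I)\le CM^2|I|^2 .
$$
\end{lema}

\begin{proof}
Let $I=(a,b)$ and $h=|I|$. By averaging, there is a height $s\in(h/2,h)$ with $\int_I|D_\lambda u(y,s)|^2dy\le4h^{-2}\mu_\lambda(\widehat I)$. Put $c_I=b^{-\lambda}u(b,s)$. For $(x,t)\in\widehat I$, the Cauchy--Schwarz inequality gives
\begin{align*}
|u(x,s)-c_Ix^\lambda|^2&=\Big|\int_x^b(x/y)^\lambda D_\lambda u(y,s)dy\Big|^2\le\frac4h\,\mu_\lambda(\widehat I),\\
|u(x,t)-u(x,s)|^2&\le\Big|\log\frac st\Big|\int_0^hr|\partial_ru(x,r)|^2dr .
\end{align*}
Integrate both inequalities over $\widehat I$, and use $\int_0^h|\log(s/t)|dt\le2h$.
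\end{proof}

For $k\in\mathbb Z$ write $c_k=c_{(0,2^k)}$. The norm of $x^\lambda$ in $L^2(Q_R)$ is a constant times $R^{\lambda+1}$. Comparing $c_kx^\lambda$ and $c_{k+1}x^\lambda$ with $u$ on $Q_{2^k}$, we get $|c_{k+1}-c_k|\le CM2^{-k\lambda}$. Hence $c_k$ has a limit $c$ as $k\to+\infty$, and $|c-c_k|\le CM2^{-k\lambda}$ for all $k\in\mathbb Z$. It follows that $\iint_{Q_R}|u-cx^\lambda|^2\le CM^2R^2$ for $R=2^k$, and then for all $R>0$.

From now on we replace $u$ by $u-cx^\lambda$. This leaves $\mu_\lambda$ unchanged, and Lemma \ref{poincare} applies to the new function. We now have
\begin{equation}\label{growth}
\iint_{Q_R}u^2\le CM^2R^2,\qquad R>0 .
\end{equation}

\subsection{The boundary function $f$}
For every $R>0$, as $\eps\to0^+$,
\begin{equation}\label{shift}
\iint_{Q_R}\big(|u_\eps-u|^2+t|\nl u_\eps-\nl u|^2\big)\longrightarrow0 .
\end{equation}
Indeed, fix $\tau>0$. The integrand tends to zero uniformly on $Q_R\cap\{t\ge\tau\}$. For $\eps<\tau$, its integral over the rest of $Q_R$ is at most
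$$
4\int_0^{2\tau}\!\!\int_0^R\big(u^2+t|\nl u|^2\big)dxdt .
$$
This tends to zero with $\tau$, by \eqref{growth} and $(ii)$.

Apply \eqref{E2} with $I=(0,R)$ to $w=u_\eps-u_\delta$. By \eqref{shift}, the functions $u(\cdot,\eps)$ satisfy the Cauchy criterion in $L^2(0,R)$ as $\eps\to0^+$. So there is a function $f$ such that $u(\cdot,\eps)\to f$ in $L^2(0,R)$ for every $R$.

Next apply \eqref{E2} to $w=u_\eps-\kappa x^\lambda$ and let $\eps\to0^+$. For every $I$ and every $\kappa\in\R$ we get
$$
\int_I|f-\kappa x^\lambda|^2dx\le3\mu_\lambda(\widehat{I^*})+\frac C{|I|}\iint_{\widehat{I^*}}|u-\kappa x^\lambda|^2 .
$$
With $I=(0,b)$ and $\kappa=0$, this and \eqref{growth} give $\int_0^bf^2dx\le CM^2b$. With any $I$ and $\kappa=c_{I^*}$, Lemma \ref{poincare} bounds the right-hand side by $CM^2|I|$. By Lemma \ref{lines}, $f\in\BMOo$ and
\begin{equation}\label{lower}
\no f^2\le C\|\mu_\lambda\|_{\mathcal C}.
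\end{equation}

\subsection{The representation}
It remains to see that $u=P_t^\lambda f$.

\begin{lema}\label{liouville}
Let $w$ be a regular solution and let $K>0$. Suppose that, for every $R>0$, we have $\iint_{Q_R}w^2\le K^2R^2$ and $w(\cdot,t)\to0$ in $L^2(0,R)$ as $t\to0^+$. Then $w=0$.
\end{lema}

\begin{proof}
Fix $R$, and put $\zeta=\zeta_{(0,R)}$ and $F(\eps)=\int_0^\infty\zeta(x,0)^2w(x,\eps)^2dx$. Since $F\ge0$ and $F(0^+)=0$, the mean value theorem provides a sequence $\eps_j\to0$ in $(0,R)$ with $F'(\eps_j)\ge0$. Apply \eqref{green} to $w_{\eps_j}$ with $\Psi=\zeta^2$. The right-hand side equals $-F'(\eps_j)/2\le0$. Moreover $\nabla\zeta=0$ on $Q_R$, and
$$
\iint_\Omega|\nabla\zeta|^2w_{\eps_j}^2\le \frac C{R^2}\iint_{Q_{3R}}w^2\le CK^2 .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{hole}
\iint_\Omega\zeta^2|\nl w_{\eps_j}|^2\le CK\Big(\iint_{\Omega\setminus Q_R}\zeta^2|\nl w_{\eps_j}|^2\Big)^{1/2}.
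\end{equation}
The left-hand side is finite, so it is at most $CK^2$. Letting $j\to\infty$ with Fatou's lemma, and then $R\to\infty$, we find that $\iint_\Omega|\nl w|^2<\infty$. Upward translations map $\Omega\setminus Q_R$ into itself, so \eqref{hole} and Fatou's lemma also give
$$
\iint_{Q_R}|\nl w|^2\le CK\Big(\iint_{\Omega\setminus Q_R}|\nl w|^2\Big)^{1/2}.
$$
The right-hand side tends to zero as $R\to\infty$. Thus $\nl w=0$, that is, $w$ is a multiple of $x^\lambda$. Its boundary values vanish, so $w=0$.
\end{proof}

Let $w=u-P_t^\lambda f$. By Lemma \ref{poisson}, $w$ is a regular solution and $w(\cdot,t)\to0$ in every $L^2(0,R)$ as $t\to0^+$. From \eqref{bmo} and \eqref{approx} we get $\iint_{Q_R}|P_t^\lambda f|^2\le C\no f^2R^2$. Together with \eqref{growth}, this shows that Lemma \ref{liouville} applies, and so $w=0$. Restoring the term $cx^\lambda$ gives $(i)$. The norm equivalence is \eqref{upper} together with \eqref{lower}, and the proof of Theorem \ref{main} is complete. \qed

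\end{document}
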